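\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Gravitational Entropy and the Uniqueness of Vacuum Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking and Hunter expressed the entropy of a Euclidean spacetime with a $U(1)$ isometry in terms of its bolts and Misner strings. We evaluate their formula for every Ricci-flat solution in the non-rotating ensemble, in every dimension $d\geq4$, by finding all such solutions. Nothing is assumed about the topology, the fixed points, the exceptional orbits in the interior, or further symmetries. The entropy is always $(2-k)/(2+k)$ times a quarter of the area of the bolts, where $k$ is the Chern number at infinity. For $d\geq 5$ the only solutions are flat space and Schwarzschild-Tangherlini. For $d=4$ there are also Taub-Bolt, Eguchi-Hanson and the Gibbons-Hawking metrics.
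\end{abstract}

\maketitle

\section{Introduction}

In the Euclidean approach to quantum gravity, a black hole has entropy because the imaginary time circle shrinks to zero size on the horizon \cite{GH77}. A circle action can also degenerate on fixed sets of higher codimension, such as the nuts of \cite{GH79}, and the circle can be twisted over the space of orbits. Hawking and Hunter \cite{HH} allowed for these possibilities and obtained, in $d$ dimensions,
\be
\label{HH}
S=\beta H_\infty-I=\frac{1}{4G}(\A_{\rm bolts}+\A_{\rm MS})-\beta H_{\rm MS}.
\ee
Here $\beta$ is the period, $I$ is the action, and $H_\infty$ is the Hamiltonian at infinity. The bolts are the fixed sets of codimension two, and $\A_{\rm MS}$ and $H_{\rm MS}$ are the area and Hamiltonian of the Misner strings. All quantities are measured against a reference background. The formula has since been recast in terms of the cohomology of the orbit space \cite{Taylor}, Noether charges \cite{GM} and topological terms \cite{Ciambelli}.

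These expressions give the entropy once the metric is known. They do not say which values occur, or even whether $S$ is positive. For that one needs to know which arrangements of fixed sets solve the field equations. With rotation there are infinitely many topologies already in four dimensions \cite{ChenTeo,LiSun}. We shall show that without rotation, when the action is free near infinity, the question has a complete answer.

\medskip
\noindent{\bf Theorem.} {\it Let $(\M,g)$ be a smooth, connected, complete Ricci-flat manifold of dimension $d\geq4$, with an isometric $U(1)$ action that obeys the asymptotically flat (AF), locally flat (ALF) or locally Euclidean (ALE) conditions of section \ref{sec:orbit}. Let $k\geq0$ be the Chern number at infinity, with $k=0$ if $d\geq5$.

If $d\geq5$, then $\M$ is flat $\R^{d-1}\times S^1$ or Euclidean Schwarzschild-Tangherlini. If $d=4$, then $\M$ is a Gibbons-Hawking space with $k$ nuts and no bolts, or it has one bolt and is Schwarzschild ($k=0$), Taub-Bolt ($k=1$) or Eguchi-Hanson ($k=2$). In all cases the entropy (\ref{HH}) is}
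\be
\label{main}
S=\frac{2-k}{2+k}\,\frac{\A_{\rm bolts}}{4G}.
\ee

The method goes back to the proof of static black hole uniqueness by Bunting and Masood-ul-Alam \cite{BMA}, which was carried to higher dimensions in \cite{static}. Mars and Simon \cite{MS} discovered that in four Euclidean dimensions it works without staticity. They characterized Schwarzschild and Taub-Bolt among solutions without nuts, and the conformal construction of section \ref{sec:four} is essentially theirs. Li and Sun \cite[Proposition B.1]{LiSun} extended this to allow nuts, for ALF solutions with nut charge that have a $U(1)^2$ symmetry and no exceptional orbits. Simon \cite{Simon} and Aksteiner {\it et al.} \cite{AADNS} need only one $U(1)$, and allow rotation, but fix the topology in advance. In the ALE case the hyperk\"ahler property is known under a spin assumption \cite{Nakajima} or with $U(1)^2$ symmetry \cite{ADN}, and the case $k=2$ is the subject of \cite{ordertwo}.

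In four dimensions the theorem removes the assumptions on nuts, exceptional orbits, topology, spin and a second Killing vector. For $d\geq5$ we know of no earlier result of this generality that does not assume a static metric. Two things make the extension possible. In five or more dimensions, the Kaluza-Klein field turns out to enter the conformal argument with the right sign. We also prove a positive mass bound which tolerates every singularity that the orbit space can have.

Section \ref{sec:orbit} gives the boundary conditions and describes the orbit space. In section \ref{sec:field} we put the field equations in a form common to all dimensions, and in section \ref{sec:unique} we reduce the problem to the static one. The solutions and their entropies are found in section \ref{sec:solutions}. Section \ref{sec:conclusions} discusses the consequences and limits of the result. The mass bound is proved in the appendix.

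\section{Orbit Space}
\label{sec:orbit}

Let $K$ be the Killing vector, with period $\beta$. Put $n=d-1$ and $\Xi=\M/U(1)$. Away from the fixed points,
\be
g=V\eta^2+h,\qquad V=|K|^2,\qquad \eta=K^\flat/V,\qquad F=d\eta,
\ee
where $h$ is the quotient metric. We assume that outside a compact set the action is free and $\Xi$ is the exterior of a ball in $\R^n$, with radial coordinate $r$. The symbol $O(r^{-s})$ includes the bounds $O(r^{-s-j})$ on $j$th derivatives. The AF and ALF conditions are
\be
\label{ALF}
h_{ij}=\delta_{ij}+O(r^{2-n}),\qquad V=1+O(r^{2-n}),\qquad F_{ij}=O(r^{1-n}).
\ee
For $d=4$ we also allow the ALE conditions, with a constant $N>0$,
\be
\label{ALE}
Vh_{ij}=\delta_{ij}+O(r^{-2}),\qquad V=\frac{r}{2N}+O(r^{-1}),\qquad F=\pm *d\frac{2N}{r}+O(r^{-4}).
\ee
In four dimensions $k$ is defined by $|\oint F|=k\beta$, with the integral taken over a large sphere. Condition (\ref{ALE}) says that $g$ approaches $\R^4/\mathbb{Z}_k$ as the inverse fourth power of the distance, with $K$ along the Hopf fibres.

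The boundary conditions control the fundamental group:
\be
\label{pi1}
\pi_1(\M)\ \mbox{is generated by an orbit near infinity.}
\ee
Indeed, the end of $\M$ is a circle bundle over a simply connected base, so its fundamental group is generated by an orbit. Consider the covering of $\M$ that corresponds to the image of this group. The end lifts isometrically to it. If the covering were non-trivial, it would have a second end. By the splitting theorem \cite{CG} it would then be the product of a line and a compact manifold. Such a product has linear volume growth, whereas our end has at least cubic growth. This proves (\ref{pi1}), and shows that $\M$ is orientable.

The action can fail to be free in three ways.

(i) An exceptional orbit has isotropy $\mathbb{Z}_q$, which acts on the normal space preserving orientation. Away from the fixed points, $\Xi$ is therefore an oriented orbifold with cyclic local groups. Its smooth part is connected and dense.

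(ii) Near a bolt the action is free off the bolt, because it is effective. A bolt thus gives a smooth boundary component of $\Xi$. Use the coordinates $\exp(\rho v)$, with $v$ a unit normal to the bolt. Reversing the sign of $\rho$ amounts to moving half way round an orbit. Hence $h$ and all smooth invariant functions extend smoothly and evenly to the double of $\Xi$ across its boundary, and $\sqrt V$ extends smoothly as an odd function.

(iii) Any other component $Z$ of the fixed set has codimension $2j\geq4$. We call it a nut, whatever its dimension. Let $\rho$ be the distance from $Z$. On invariant functions $\Delta_h=\Delta_g-\nabla\log\sqrt V\cdot\nabla$. This gives the first of the two properties
\be
\label{nut}
\Delta_h\rho=\frac{2j-2}{\rho}+O(1),\qquad R_h\to+\infty\qquad(\rho\to0).
\ee
For the second, O'Neill's formula expresses the scalar curvature $R_h$ as a bounded sum of sectional curvatures of $g$, plus $\frac34V^{-1}|(dK^\flat)^\perp|^2$. Here $\perp$ denotes restriction to the hyperplane orthogonal to $K$. On $Z$ the form $dK^\flat$ has rank at least four, so its restrictions to hyperplanes are bounded away from zero near $Z$.

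Properties (i)--(iii) do not use the field equations. They hold for the quotient of any smooth invariant metric on $\M$.

\section{Field Equations}
\label{sec:field}

For a metric in $n$ dimensions write
\be
L=-a\Delta+R,\qquad a=\frac{4(n-1)}{n-2}.
\ee
After the metric is multiplied by $\Phi^{4/(n-2)}$, its scalar curvature is $\Phi^{-(n+2)/(n-2)}L\Phi$.

Apart from some degenerate cases, we shall find a smooth positive invariant function $W$ on $\M$ such that
\be
\bar h=Wh,\qquad u=\sqrt{V/W}
\ee
have the following properties.

(a) $0\leq u<1$, and at infinity $\bar h=\delta+O(r^{2-n})$ and $u=1+O(r^{2-n})$.

(b) There is a function $J\geq0$ on the interior of $\Xi$ with
\be
\label{common}
\bar\Delta u=uJ,\qquad \bar R=b(u)J.
\ee
Here $b$ is even, $3\leq b\leq4$, and $p(u)\equiv(1+u)b(u)-au$ is positive for $-1<u<1$.

(c) The metric $[(1+u)/2]^{4/(n-2)}\bar h$ has Ricci tensor $O(r^{2-2n})$.

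\noindent The purpose of (b) is that it gives
\be
\label{super}
\bar L(1\pm u)=p(\pm u)J\geq0.
\ee

\subsection{Five or more dimensions}

The vacuum equations include
\be
\label{KK}
\Delta_h\sqrt V=\frac14V^{3/2}F_{ij}F^{ij},\qquad
R_{ij}(h)=\frac{D_iD_j\sqrt V}{\sqrt V}+\frac12VF_{il}F_j{}^l .
\ee
We also have $\Delta_gV=2|\nabla K|^2$. By the maximum principle, either $V<1$ everywhere or $V\equiv1$. The latter is the degenerate case.

If $V<1$, take $W=1$. Then (a) holds, and (\ref{KK}) gives (\ref{common}) with
\be
J=\frac14VF_{ij}F^{ij},\qquad b=3,\qquad p(u)=3-(a-3)u.
\ee
For $n\geq4$ we have $4<a\leq6$, so $p$ is positive on $(-1,1)$. Under the conformal change in (c), the Ricci tensor becomes
\be
\left(\frac1u-\frac2{1+u}\right)D_iD_ju
\ee
plus terms quadratic in $du$ or in $F$. The bracket is $O(r^{2-n})$, so (c) follows.

\subsection{Four dimensions}
\label{sec:four}

For $n=3$ we have $a=8$, and the choice $W=1$ fails. Put $\gamma=Vh$. The twist form $*(K^\flat\wedge dK^\flat)$ is smooth on $\M$, closed in vacuum, and annihilates $K$. By (\ref{pi1}) it is exact. Thus there is a smooth invariant function $\psi$ with $d\psi=V^2*_\gamma F$. In terms of $E_\pm=V\pm\psi$, the vacuum equations are \cite{GH79,MS}
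\be
\label{Ernst}
V\Delta_\gamma E_\pm=|dE_\pm|_\gamma^2,\qquad
{\rm Ric}(\gamma)=\frac{2\,dE_+dE_-}{(E_++E_-)^2}.
\ee
On invariant functions $\Delta_g=V\Delta_\gamma$, so $E_\pm$ are subharmonic on $\M$. The degenerate case is that one of them is constant. Suppose that neither is.

Under (\ref{ALF}), choose $\psi\to0$ at infinity. The maximum principle gives $E_\pm<1$. Since $E_++E_-=2V\geq0$, we also have $E_\pm>-1$. Define
\be
\label{wALF}
w_\pm=\frac{1-E_\pm}{1+E_\pm},\qquad 1-w_+w_-=\frac{4V}{(1+E_+)(1+E_-)}.
\ee
Under (\ref{ALE}), choose the orientation and the constant in $\psi$ so that $\psi=r/2N+O(r^{-1})$. Then $E_-\to0$, so $E_-<0$ and $E_+\geq-E_->0$. Define
\be
\label{wALE}
w_+=\frac1{E_+},\qquad w_-=-E_-,\qquad 1-w_+w_-=\frac{2V}{E_+}.
\ee
In both cases $w_\pm$ are smooth and positive on $\M$, and are $O(r^{-1})$. Equations (\ref{Ernst}) become
\be
\label{w}
\Delta_\gamma w_\pm=-\frac{2w_\mp|dw_\pm|_\gamma^2}{1-w_+w_-},\qquad
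{\rm Ric}(\gamma)=\frac{2\,dw_+dw_-}{(1-w_+w_-)^2}.
\ee
Where $V>0$, write $w_\pm=e^{\pm\theta}\tanh U$ with $U>0$. The first equation reads $\Delta_\gamma\log w_\pm=-\cosh2U\,|d\log w_\pm|_\gamma^2$. Adding the two signs, and substituting in the second equation, we find
\be
\label{U}
\Delta_\gamma U=-\frac12\sinh2U\cosh2U\,|d\theta|_\gamma^2,\qquad
{\rm Ric}(\gamma)=2\,dU^2-\frac12\sinh^22U\,d\theta^2 .
\ee

Now take $u=e^{-U}$ and $\bar h=e^{2U}\gamma$. Since $u^2=(1-w_+w_-)/(1+\sqrt{w_+w_-})^2$, the function $W=V/u^2$ is smooth and positive on all of $\M$. We have
\be
\bar\Delta u=-e^{-3U}\Delta_\gamma U,\qquad
\bar R=e^{-2U}\left(R_\gamma-4\Delta_\gamma U-2|dU|_\gamma^2\right).
\ee
Hence (\ref{common}) holds with
\be
J=\frac12u^2\sinh2U\cosh2U\,|d\theta|_\gamma^2,\qquad b(u)=4-\frac{1-u^4}{1+u^4}.
\ee
The corresponding function
\be
p(u)=\frac{(1-u)^3(3+4u+3u^2)}{1+u^4}
\ee
is positive on $(-1,1)$, which proves (b).

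On the end, (\ref{w}) can be read as a linear equation for the positive function $w_\pm$, with a first order coefficient that is $O(r^{-3})$. The Harnack and Schauder estimates on balls of radius $r/2$ give $|\partial^jw_\pm|\leq C_jr^{-j}w_\pm$. So $\sqrt{w_+w_-}$ and $U$ are $O(r^{-1})$, derivatives included, which proves (a). The metric in (c) is $\cosh^4(U/2)\gamma$. Its conformal factor is $1+O(r^{-2})$, and ${\rm Ric}(\gamma)=O(r^{-4})$ by (\ref{w}). This proves (c).

\section{Uniqueness}
\label{sec:unique}

For a metric $\hat h=\delta+O(r^{2-n})$, let
\be
m(r)=\oint_{S_r}(\partial_j\hat h_{ij}-\partial_i\hat h_{jj})\,dS^i
\ee
be the unnormalized ADM integral. We call a boundary mean convex if its area element strictly increases in the outward direction. The following two lemmas are proved in the appendix.

\medskip
\noindent{\bf Lemma 1.} {\it Let $X$ be a connected oriented Riemannian orbifold of dimension $n\geq3$ with cyclic local groups. Suppose it consists of a compact part, whose boundary is empty or mean convex, and one smooth end with metric $\delta+O(r^{2-n})$. Let $D$ be a connected region in the smooth part, made up of the end and a compact piece with smooth boundary, and let $B\subset D$ be a ball. If $R\geq0$ on $X$ and $R\geq R_0>0$ on $B$, then
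\be
\liminf_{r\to\infty}m(r)\geq\mu>0.
\ee
One constant $\mu$ serves for any family of such spaces that have the same $D$, $B$ and $R_0$, and uniformly equivalent metrics on $D$.}

\medskip
\noindent{\bf Lemma 2.} {\it Let $\{0<\rho<\rho_*\}$ be a region of a Riemannian $n$-orbifold with $R\geq0$. Suppose that $\rho$ is smooth and proper there, that $|d\rho|=1$, and that $\Delta\rho=(c-1)/\rho+O(1)$ with $c\geq3$. Let $\Phi>0$ be bounded, with bounded gradient and $L\Phi>0$. Then $\Phi$ can be changed, only where $\rho$ is below any given positive number, to a function $v>0$ with $Lv>0$ and the following property. For all small $\rho_0$, the surface $\rho=\rho_0$ is a mean convex boundary of $\{\rho\geq\rho_0\}$ in the metric multiplied by $v^{4/(n-2)}$.}

\subsection{Vanishing of $J$}

Consider a non-degenerate solution, and suppose that $J$ is not identically zero. Then $J$ has a positive lower bound on a closed ball $B$ in the smooth interior of $\Xi$. Join $B$ to the end by a region $D$ in the smooth interior.

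Double $\Xi$ across the bolts, extending $\bar h$ evenly and $u$ oddly. If there are no bolts, keep a single copy. For $0\leq\epsilon\leq1$ define
\be
\hat h_\epsilon=\Phi_\epsilon^{4/(n-2)}\bar h,\qquad
\Phi_\epsilon=\frac{1+u}{2}+\epsilon\,\frac{1-u}{2}.
\ee
These metrics are smooth across the bolts, by (ii). Equation (\ref{super}) gives
\be
\bar L\Phi_\epsilon=\frac12J\,[p(u)+\epsilon p(-u)]\geq0,
\ee
so they have non-negative scalar curvature. On $D$ we have $1/2\leq\Phi_\epsilon\leq1$. The metrics are therefore uniformly equivalent on $D$, and their scalar curvatures on $B$ have a positive lower bound independent of $\epsilon$.

Fix $\epsilon>0$. On the end of the second copy $\Phi_\epsilon\to\epsilon$, so large coordinate spheres there are mean convex. Cut that end off at one of them. Next apply (\ref{nut}) to the smooth metric $Wg$, whose quotient is $\bar h$. It shows that $J=\bar R/b$, and hence $\bar L\Phi_\epsilon$, is positive near each nut. The gradient of $u$ is bounded there, because $|d\sqrt V|\leq|\nabla K|$. Lemma 2, with $c=2j-1\geq3$, lets us remove a neighbourhood of every nut in each copy. This leaves mean convex boundaries, keeps $R\geq0$, and does not alter $D$. The resulting orbifold satisfies the hypotheses of Lemma 1. Thus the ADM integral of $\hat h_\epsilon$ on the first end obeys
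\be
\label{lower}
\liminf_{r\to\infty} m_\epsilon(r)\geq\mu>0,
\ee
with $\mu$ independent of $\epsilon$.

On the other hand, the ADM mass is a constant multiple of the limit of $\oint G_{ij}x^idS^j$, where $G_{ij}$ is the Einstein tensor \cite{MT}. For $\hat h_0$ this integral is $O(r^{2-n})$ by (c), so $m_0(r)\to0$. By (a), the first derivatives of $\hat h_\epsilon-\hat h_0$ are bounded by $C\epsilon r^{1-n}$. Hence $\limsup m_\epsilon(r)\leq C'\epsilon$, which contradicts (\ref{lower}) for small $\epsilon$. We conclude that
\be
J\equiv0.
\ee

For $d\geq5$ this means that $F=0$, and for $d=4$ that $\theta$ is constant. In the latter case (\ref{U}) is the same as (\ref{Ernst}) with $V=u^2$ and $\psi=0$. In both cases, therefore, $(\bar h,u)$ solves the static vacuum equations
\be
\label{static}
u\bar R_{ij}=\bar D_i\bar D_ju,\qquad\bar\Delta u=0.
\ee

\subsection{Absence of nuts and exceptional orbits}

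Since $\bar R=0$, property (\ref{nut}) shows that there are no nuts.

Suppose that $d\geq5$. Then $\eta$ is closed on the complement of the bolts. A small loop around a bolt is a principal orbit. So by (\ref{pi1}) the first homology of this complement is generated by a principal orbit, and every period of $\eta$ is a multiple of $\beta$. An exceptional orbit would have period $\beta/q$ with $q>1$. Hence there are none.

Suppose that $d=4$. As there are no nuts, $\Xi$ is topologically an oriented three-manifold with boundary, and the exceptional orbits lie over disjoint circles in its interior. Let $C$ be such a circle, with isotropy $\mathbb{Z}_q$, and let $T\subset\M$ be the surface above it. The map $\pi_1(\M)\to\pi_1(\Xi)$ is onto and kills the orbits, so $\Xi$ is simply connected by (\ref{pi1}). The linking number with $C$, taken modulo $q$, then gives a homomorphism from $\pi_1(\M\setminus T)$ onto $\mathbb{Z}_q$. A small loop around $T$ projects to a loop that goes $q$ times around $C$, so the homomorphism descends to $\pi_1(\M)$. It vanishes on the orbits, which contradicts (\ref{pi1}). Again there are no exceptional orbits.

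Thus $\Xi$ is a smooth manifold with compact boundary. The boundary is not empty, since otherwise the harmonic function $u$ would equal one. We can now apply the static uniqueness theorem \cite{BMA,static}. It states that a complete, one-ended, asymptotically flat solution of (\ref{static}), with $u\to1$, $u>0$ in the interior and $u=0$ on a non-empty compact boundary, is the exterior Schwarzschild-Tangherlini solution. The boundary is not assumed to be connected. The positive mass theorem used in its proof holds in all dimensions \cite{SY}.

\section{Solutions}
\label{sec:solutions}

It remains to recover $g$, to treat the degenerate cases, and to evaluate the entropy.

\subsection{Schwarzschild-Tangherlini and flat space}

Let $d\geq5$. In the non-degenerate case $\eta$ is a flat connection over a simply connected base. So $g=u^2d\tau^2+h$ is Euclidean Schwarzschild-Tangherlini. There are no Misner strings, and (\ref{HH}) gives $S=\A_{\rm bolts}/4G$.

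In the degenerate case $V\equiv1$, equations (\ref{KK}) give $F=0$ and ${\rm Ric}(h)=0$. The argument with the periods of $\eta$ shows that the action is free. The Bishop-Gromov theorem then shows that $(\Xi,h)$ is Euclidean space. Hence $\M=\R^{d-1}\times S^1$ and $S=0$.

\subsection{Schwarzschild and Taub-Bolt}

In the non-degenerate case with $d=4$, the static theorem gives, for a suitable radial coordinate $r\geq\sigma>0$,
\be
\gamma=dr^2+(r^2-\sigma^2)d\Omega_2^2,\qquad u^2=\frac{r-\sigma}{r+\sigma}.
\ee
Thus $\tanh U=\sigma/r$, and $w_\pm=\sigma_\pm/r$ with positive constants obeying $\sigma_+\sigma_-=\sigma^2$. These functions determine $V$ and $F$. Since $\Xi$ is simply connected, they determine $g$.

Under (\ref{ALF}), equation (\ref{wALF}) gives
\be
V=\frac{r^2-\sigma^2}{(r+\sigma_+)(r+\sigma_-)},\qquad
\psi=\frac{(\sigma_--\sigma_+)r}{(r+\sigma_+)(r+\sigma_-)}.
\ee
The flux at infinity is $k\beta=4\pi|\sigma_+-\sigma_-|$. Regularity at the bolt requires $\beta=4\pi/V'(\sigma)=2\pi(\sqrt{\sigma_+}+\sqrt{\sigma_-})^2$. Therefore
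\be
k=\frac{2\,|\sqrt{\sigma_+}-\sqrt{\sigma_-}|}{\sqrt{\sigma_+}+\sqrt{\sigma_-}}<2.
\ee
For $k=0$ we have Schwarzschild, with $S=\A_{\rm bolts}/4G$. For $k=1$ put $\beta=8\pi N$. Then $\{\sigma_+,\sigma_-\}=\{9N/4,N/4\}$, and the metric is Taub-Bolt \cite{Page}, with the usual radial coordinate equal to $r+5N/4$. Its bolt has area $12\pi N^2$, and its entropy relative to Taub-NUT is $\pi N^2/G$ \cite{HH}. This is one third of $\A_{\rm bolts}/4G$, as (\ref{main}) requires.

\subsection{Eguchi-Hanson}

Under (\ref{ALE}), equation (\ref{wALE}) gives
\be
V=\frac{r^2-\sigma^2}{2\sigma_+r},\qquad\psi=\frac{r^2+\sigma^2}{2\sigma_+r}.
\ee
The flux is $8\pi\sigma_+$, and regularity requires $\beta=4\pi\sigma_+$. So $k=2$. This is the Eguchi-Hanson metric \cite{EH}, with the action that fixes its two-sphere. Its entropy is zero \cite{HH}, in agreement with (\ref{main}).

\subsection{Gibbons-Hawking}

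The degenerate case in four dimensions is classical, and we include the argument for completeness. Choose the orientation so that $E_-$ is constant. The form $dE_-$ is proportional to the contraction of $K$ with one of the two dual parts of $dK^\flat$. That part therefore vanishes; call its bundle $\Lambda^-$. It follows that the fixed points are isolated, and that near each of them the action is the Hopf action.

By (\ref{Ernst}), $\gamma$ is flat and $F=-*_\gamma dV^{-1}$. This is the local Gibbons-Hawking form \cite{GH78}, for which $\Lambda^-$ is flat. Since $dK^\flat$ acts trivially on $\Lambda^-$, parallel transport around an orbit agrees with Lie transport, which is the identity. By (\ref{pi1}) there are three global parallel invariant K\"ahler forms. Their contractions with $K$ are exact, again by (\ref{pi1}), and define a map $x:\Xi\to\R^3$ with $\gamma=dx\cdot dx$. The invariant functions $x^i$ are coordinates on every slice transverse to an orbit, so there are no exceptional orbits.

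On the end, the second coordinate derivatives of $x$ are $O(r^{-2})$. Its Jacobian therefore tends to a constant orthogonal matrix, and $x$ is proper. Hence $x$ is a connected covering over the complement of the images $x_i$ of the nuts. This complement is simply connected, so the covering is a diffeomorphism. Each $x_i$ then has only one preimage, since the preimage of a punctured ball is connected. The function $V^{-1}$ is positive and harmonic, with flux $\beta$ at each nut. So
\be
V^{-1}=v_0+\frac{\beta}{4\pi}\sum_{i=1}^k\frac1{|x-x_i|},
\ee
with $v_0=1$ under (\ref{ALF}) and $v_0=0$ under (\ref{ALE}).

Both $I$ and $H_\infty$ are surface terms at infinity. For $v_0=1$ the metric is flat space or multi-Taub-NUT, which is the reference background of \cite{HH}. Moving the centres changes it only at order $r^{-2}$, and this does not affect the surface terms. For $v_0=0$ the metric differs from the flat orbifold by the inverse fourth power of the distance, so the surface terms vanish as the inverse square. Thus $S=0$. There are no bolts, so (\ref{main}) holds, and the proof of the theorem is complete.

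\section{Conclusions}
\label{sec:conclusions}

In vacuum and without rotation, the Misner string terms carry no independent information. Their total is fixed by the bolt and the Chern number,
\be
\frac{\A_{\rm MS}}{4G}-\beta H_{\rm MS}=-\frac{2k}{2+k}\,\frac{\A_{\rm bolts}}{4G}.
\ee
In five or more dimensions, asymptotically flat vacuum solutions have no nuts and need no Misner strings, so the quarter-area law is exact.

The entropy also has a definite sign. It obeys $0\leq S\leq\A_{\rm bolts}/4G$, and vanishes precisely when the metric is flat or hyperk\"ahler. For these ensembles this proves the link between entropy and broken supersymmetry that was suggested in \cite{HH}. In four dimensions the only values of $S$ are $0$, $\beta^2/64\pi G$ and $\beta^2/16\pi G$.

The classification needs both the vacuum equations and the freeness of the action at infinity. With a Maxwell field, nuts and anti-nuts can balance, as in the Israel-Wilson examples of \cite{HH}. If exceptional orbits may reach infinity, there are the Kerr, Chen-Teo and Li-Sun metrics with rational rotation angle, and the ALF instanton of \cite{Jones}. In those settings, and with a cosmological constant, one must still use (\ref{HH}). Like that formula, our theorem assumes a $U(1)$ isometry, and it does not decide whether there are solutions without one.

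\appendix

\section{Positive Mass for Orbifolds}

Positive mass theorems are known for isolated conical or orbifold points \cite{cones} and for edges \cite{LM}, and circle quotients are used to bound the mass in \cite{KW}. We need nested singular strata of any dimension, with no spin assumption. We shall remove the strata one after another. The ingredients are adapted from Lohkamp's compactification \cite{Lohkamp}, from surgery and doubling \cite{SY79,GL}, and from the logarithmic cut-off used in \cite{BH}. The contradiction will come from a theorem of Schoen and Yau (\cite{SY79} for $n\leq7$, and \cite{SY} for all $n$): {\it a closed oriented $n$-manifold that has a map of degree one to the torus $T^n$ admits no metric with $R>0$.}

\subsection{Proof of Lemma 2}

Since $c\geq3$, we can choose $s$ with
\be
\frac{(c-1)(n-2)}{2(n-1)}<s<c-2.
\ee
Then $\Delta\rho^{-s}=s(s+2-c)\rho^{-s-2}+O(\rho^{-s-1})$ is negative for $\rho\leq\rho_1$, if $\rho_1$ is small. Let $\chi(\rho)\geq0$ equal one for $\rho\leq\rho_1$ and zero for $\rho\geq2\rho_1$. Put $v=\Phi+\delta\chi\rho^{-s}$ with $\delta>0$. We have $Lv>0$ for $\rho\leq\rho_1$. For small $\delta$ the same is true on the compact set $\rho_1\leq\rho\leq2\rho_1$.

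In the new metric, the mean curvature of a level set in the direction of increasing $\rho$ has the sign of
\be
\Delta\rho+\frac{2(n-1)}{n-2}\frac{\partial_\rho v}{v}
=\frac1\rho\left(c-1-\frac{2(n-1)s}{n-2}+o(1)\right).
\ee
This is negative for small $\rho$. The outward direction of $\{\rho\geq\rho_0\}$ is that of decreasing $\rho$, so its boundary is mean convex.

\subsection{Doubling}

A compact orbifold with $R>0$ and mean convex boundary has a double with $R>0$. To see this, write the metric in a collar as $dt^2+h_t$, where $t$ is the distance from the boundary. Then ${\rm tr}\,h_t'\leq-c_0<0$ for small $t$. Let $\varphi_1$ be a smooth even function, equal to $|t|$ for $|t|\geq1$, with $\varphi_1''>0$ for $|t|<1$. Put $\varphi(t)=\delta\varphi_1(t/\delta)$. The metric $dt^2+h_{\varphi(t)}$ is smooth on the double, and its scalar curvature is
\be
R-(1-\varphi'^2)\,[R-R(h_\varphi)]-\varphi''\,{\rm tr}\,h'_\varphi ,
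\ee
where $R$ is the original scalar curvature at distance $\varphi$. The square bracket is bounded. Where $1-\varphi'^2$ is below a suitable constant, the first term dominates the second, and the third is non-negative. Elsewhere $\varphi''$ is bounded below by a positive multiple of $1/\delta$, so the third term dominates for small $\delta$.

\subsection{Proof of Lemma 1}

{\it Closing the end.} For large $\lambda$, use a cut-off function of $r/\lambda$ to interpolate between the given metric and the Euclidean one on $A=\{\lambda\leq r\leq2\lambda\}$. Discard the exterior of the cube $[-3\lambda,3\lambda]^n$ and identify opposite faces. This gives a compact orbifold $X_\lambda$. It contains a flat region $Y$, which is a torus with a ball removed.

On $A$ the new scalar curvature is $O(\lambda^{-n})$. It equals the divergence of the ADM integrand up to $O(\lambda^{2-2n})$, so $\int_AR=-m(\lambda)+o(1)$. Let $f$ be a function on $X_\lambda$, with mean $\bar f$ over $A$. Expanding $f^2$ about $\bar f$ and using the Poincar\'e inequality on $A$, we get
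\be
\label{annulus}
\int_ARf^2\geq-[m(\lambda)+o(1)]\bar f^2-C\lambda^{1-n/2}|\bar f|\,\|df\|-C\lambda^{2-n}\|df\|^2,
\ee
where the norm is that of $L^2(X_\lambda)$.

The means of $f$ over two successive dyadic annuli of radius about $r\leq\lambda$ differ by at most $Cr^{1-n/2}\|df\|$. These bounds are summable, because $n\geq3$. Combining them with the Poincar\'e inequality on a fixed compact connected part of $D$ gives
\be
\label{mean}
\bar f^2\leq C_0\left(\|df\|^2+\int_Bf^2\right).
\ee
The constant $C_0$ is independent of large $\lambda$, and is uniform for uniformly equivalent metrics on $D$. Set $\mu=\min(a,R_0)/(2C_0)$.

Suppose that $m(\lambda)<\mu$ for arbitrarily large $\lambda$. Outside $A$ we have $R\geq0$. For a large enough such $\lambda$, (\ref{annulus}) and (\ref{mean}) therefore imply
\be
\int_{X_\lambda}(a|df|^2+Rf^2)\geq\frac14\min(a,R_0)\left(\|df\|^2+\int_Bf^2\right).
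\ee
The lowest Neumann eigenvalue of $L$ on $X_\lambda$ is thus positive. Use the positive lowest eigenfunction as a conformal factor. The new metric has $R>0$ everywhere, and the Neumann condition keeps the boundary mean convex. Doubling across the boundary, if there is one, we obtain a closed oriented orbifold with $R>0$ that contains $Y$.

{\it Removing strata of codimension greater than two.} The fixed subspace of a cyclic subgroup of $SO(n)$ has even codimension. Call a point deep if this codimension is at least four for its local group. Let $Z$ be the set of deep points whose groups have the largest order among all deep points. In a chart about one of its points, $Z$ is the fixed subspace of the local group. A limit of points of $Z$ is deep and has a group at least as large, so it lies in $Z$. Thus $Z$ is a closed manifold whose components have codimension $c\geq4$.

Apply Lemma 2 at each component, with $\Phi=1$ and $\rho$ the distance from $Z$. Remove the small tube and double across the resulting boundary. The new orbifold is closed and oriented, has $R>0$, and contains a copy of $Y$. Its local groups, with their actions, all occur in the complement of $Z$. The largest order at a deep point has therefore decreased. After finitely many such steps no deep points remain.

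{\it Rounding the edges.} The singular set is now a disjoint union of closed manifolds $Z$ of codimension two, each with a cone angle $2\pi/q$. In an orbifold chart $Z$ is totally geodesic. In Fermi coordinates the metric $h$ therefore agrees to first order along $Z$ with
\be
\label{model}
h_1=d\rho^2+f(\rho)^2(d\phi+\alpha)^2+h_Z,\qquad f=\kappa^{-1}\sin\kappa\rho .
\ee
Here $\alpha$ is the normal connection and $\phi$ has period $2\pi/q$. If the normal bundle is not orientable, $d\phi+\alpha$ is defined up to sign, which suffices. For any $f$, the metric (\ref{model}) has scalar curvature
\be
R_Z-\frac{2f''}{f}-\frac14f^2(d\alpha)_{ij}(d\alpha)^{ij}.
\ee
Fix $\kappa$ so large that this is at least one whenever $0<f\leq1/\kappa$ and $f''+\kappa^2f\leq0$.

Choose a cut-off $0\leq\chi(\rho)\leq1$ that equals one near $\rho=0$, vanishes for $\rho\geq\delta$, and obeys $|\rho\chi'|+|\rho^2\chi''|\leq\delta$. A slowly varying function of $\log\rho$ will do. Since $h_1-h$ vanishes to second order on $Z$, the metric $h+\chi(h_1-h)$ tends to $h$ in $C^1$ as $\delta\to0$. Its second derivatives are $(1-\chi)\partial^2h+\chi\,\partial^2h_1+O(\delta)$. Scalar curvature is affine in the second derivatives, so it remains positive for small $\delta$. We may thus assume that $h=h_1$ near $Z$.

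For very small $\rho_1>0$, discard the region $\rho<\rho_1$ and replace $f$ by
\be
\min\left\{\kappa^{-1}\sin\kappa\rho,\ q\kappa^{-1}\sin\kappa(\rho-\rho_1)\right\}.
\ee
This function has a single corner, which lies in the region where $h=h_1$. Write $f=y(\tan\kappa\rho)\cos\kappa\rho$. The inequality $f''+\kappa^2f\leq0$ says that $y$ is concave. Our $y$ is the minimum of two linear functions, so its corner can be rounded while keeping it concave. At $\rho=\rho_1$ the circle now closes smoothly, because $f$ is odd about $\rho_1$, with $f'(\rho_1)=q$, and $\phi$ has period $2\pi/q$.

The result is a smooth closed oriented manifold with $R>0$ that contains $Y$. Collapsing the complement of $Y$ to a point gives a map of degree one to $T^n$. This contradicts the theorem of Schoen and Yau. Hence $m(\lambda)\geq\mu$ for all large $\lambda$, which proves Lemma 1.

\end{document}
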